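# Fusion of general permutation type defects in Landau-Ginzburg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank-one B-type defects $P_I$ of the Landau-Ginzburg model with superpotential $W=X^d$ are labelled by subsets $I\subset\mathbb Z_d$. Their composition is known for consecutive sets, where it reproduces the fusion rules of the $N=2$ minimal models. For prime $d$ we decompose $P_I*P_J$ for all $I$ and $J$, determine the action of every $P_I$ on boundary conditions, and show that no junction of these defects carries fields of negative charge. For arbitrary $d$ we prove that the minimal model defects and their Galois conjugates generate a semisimple category with the fusion rules of an amalgamated free product.

## 1. Introduction

Defect lines provide operations on two-dimensional field theories, and their composition generalises the group law of symmetries. In rational conformal field theory, the topological defects which preserve the chiral algebra compose according to the fusion rules [2]. Much less is known about other defects, because bringing them together is in general singular. With $N=2$ supersymmetry the topological twist removes the singularities, so that composition can be studied beyond the rational defects.

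For Landau-Ginzburg models this was done by Brunner and Roggenkamp [1] (see also [3]). They described B-type defects by matrix factorisations and their composition by a tensor product, which can be reduced to finite rank. The resulting monoidal structure and its duals have since been worked out [4, 5], and there are general methods for finding finite rank representatives of a product [6, 7]. These methods do not by themselves say how a product decomposes.

The basic example is $W=X^d$. With $\eta=e^{2\pi i/d}$, every proper non-empty subset $I\subset\mathbb Z_d$ defines a *permutation type* defect
$$P_I:\qquad X^d-Y^d=p_I\,p_{I^c},\qquad p_I=\prod_{a\in I}(X-\eta^aY).$$
In [1] the composition was computed for consecutive sets and matched with conformal field theory. The match was promoted to a tensor equivalence in [8] for odd $d$ and in [9] for all $d$. The behaviour of the same defects under bulk flows was recently analysed in [10].

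Only $d(d-1)$ of the $2^d-2$ sets are consecutive. Changing the primitive root $\eta$ transports the known rule to *progressions* $\{c,c+a,\dots,c+(n-1)a\}$, whose *step* $\pm a$ is a unit of $\mathbb Z_d$, provided that all factors have the same step. To our knowledge the remaining products have not been decomposed. We obtain the following results.

**(A)** Let $d$ be prime. Every $P_I$ acts on the isomorphism classes of boundary conditions like a consecutive defect of the same size, and all fields between products of the $P_I$ have non-negative charge. The last statement fails for every composite $d$.

**(B)** Let $d$ be prime and $2\le |I|,|J|\le (d-1)/2$. Then $P_I*P_J$ is indecomposable of rank $\min(|I|,|J|)$, with exactly two exceptions:

- $I$ and $J$ are progressions with the same step. Then the rule of [1] applies.
- $I$ is not a progression and $J=c-I$. Then the product is the sum of $P_{\{c\}}$ and an indecomposable defect of rank $|I|-1$.

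This covers all pairs, since $P_{\{c\}}*P_I=P_{I+c}$ and passing to a complement only shifts the product.

**(C)** For every $d$, the progression defects generate a semisimple category of defects and charge zero fields. Progressions with different steps satisfy no fusion relations other than those due to the invertible defects, see (5.1). Thus the fusion rules are those of a free product [14], amalgamated over the invertible defects.

To prove (A) and (B) we reduce modulo $1-\eta$, as in the standard proofs of Chebotarev's theorem on roots of unity [12]. All sets of a given size then become indistinguishable, and we show that the leading correction obstructs the splitting of products. For (C) we let defects act on first order deformations of boundary conditions.

Section 2 sets up the description of defects by modules. Results (A), (B) and (C) are derived in Sections 3, 4 and 5. The obstruction needed for (B) is calculated in the Appendix.

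## 2. Defects and matrix factorisations

### 2.1 Defects as modules

Put $R=\mathbb C[X,Y]/(X^d-Y^d)$. Taking cokernels identifies quasi-homogeneous matrix factorisations of $X^d-Y^d$ with graded $R$-modules which are free of finite rank over $\mathbb C[Y]$, or equivalently over $\mathbb C[X]$ [11]. Free $R$-modules are trivial defects. Bosonic fields are homomorphisms modulo those which factor through a free module. The rank of a defect is its number of generators after free summands have been removed. In the same way, boundary conditions are graded modules over $\mathbb C[X]/(X^d)$.

Composition and the action on boundary conditions are given by $M*N=M\otimes_{\mathbb C[Y]}N$ [1, Section 4.2]. This product is exact in both arguments, and it is free if one factor is.

We give the variables degree 2 and write
$$P_I=\mathbb C[X,Y]/(p_I),\qquad T_k=\mathbb C[X]/(X^k)\quad(1\le k\le d-1),$$
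with generators in degrees $1-|I|$ and $1-k$. The charge of a field is its degree divided by $d$. Throughout, $\operatorname{Hom}$ and $\operatorname{End}$ between defects refer to degree zero. A map $P_I\to P_J$ sends $1$ to a multiple of $p_{J\setminus I}$, so its degree is at least $|I\setminus J|+|J\setminus I|$. Hence
$$\operatorname{Hom}(P_I,P_J)=\delta_{IJ}\,\mathbb C. \tag{2.1}$$

The shift $M[1]$ is the syzygy module with degrees lowered by $d$. It can be moved through products, and $P_I[1]=P_{I^c}$, $T_k[1]=T_{d-k}$. Fermionic fields are maps to a shifted defect and need no separate treatment. The identity defect is $\mathbf 1=P_{\{0\}}$. The defects $P_{\{c\}}$ and $P_{\{c\}}[1]$ form a group $\Gamma$, whose elements commute with all $P_I$ up to isomorphism.

We also need other coefficient rings $\Lambda$. For a binary form $p$ of polynomial degree $n$ with invertible extreme coefficients, let $B_p=\Lambda[X,Y]/(p)$, generated in degree $1-n$. This is a Frobenius algebra over both $\Lambda[X]$ and $\Lambda[Y]$. Therefore the module $\bar B_p$ obtained by exchanging $X$ and $Y$ is both a left and a right dual, compatibly with changes of $\Lambda$. In particular $\bar P_I=P_{-I}$, as in [4], and for products of such modules
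$$\operatorname{Hom}(M*N,L)\cong\operatorname{Hom}(N,\bar M*L)\cong\operatorname{Hom}(M,L*\bar N). \tag{2.2}$$
It follows that $\operatorname{Hom}(\mathbf 1,M*N)\cong\operatorname{Hom}(\mathbf 1,N*M)$.

### 2.2 Progressions

Let $P^a_{c,n}$ be the defect of the progression $\{c,\dots,c+(n-1)a\}$. The result of [1], with $\eta$ replaced by $\eta^a$, is
$$P^a_{c,m}*P^a_{c',n}\cong\bigoplus_r\mathcal N_{mn}^{\,r}\;P^a_{c+c'+a(m+n-1-r)/2,\;r}. \tag{2.3}$$
Here $\mathcal N$ denotes the fusion rules of $\widehat{\mathfrak{su}}(2)_{d-2}$, labelled by dimension. Thus $\mathcal N_{mn}^{\,r}=1$ for $r=|m-n|+1,\dots,\min(m+n,2d-m-n)-1$ in steps of two, and it vanishes otherwise. The progressions of step $\pm a$ span a fusion category $\mathcal C_a$ containing $\Gamma$.

We will need this rule for a general parameter. For a unit $q\in\Lambda$ put $[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and let $B^q_n$ be the module of the form $\prod_{i=0}^{n-1}(X-q^{n-1-2i}Y)$.

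For indeterminate $q$, the product $B_2^q*B_n^q$ is the coordinate ring of $2n$ lines in $(X,Y,Z)$-space. On them $X/Z$ takes the values $q^n,q^{n-2},\dots,q^{-n}$, the extreme ones only once. The element $[n]_qY-[n-1]_qX-Z$ vanishes on the two extreme lines, so it is annihilated by the form defining $B^q_{n-1}$. The element $1$ is annihilated by the form defining $B^q_{n+1}$.

These identities specialise to any $\Lambda$. If $[n]_q$ is invertible, the two elements generate the product over $\Lambda[X,Z]$, and comparing ranks gives $B^q_2*B^q_n\cong B^q_{n+1}\oplus B^q_{n-1}$. By induction and the Krull-Schmidt theorem,
$$B^q_m*B^q_n\cong B^q_{|m-n|+1}\oplus B^q_{|m-n|+3}\oplus\dots\oplus B^q_{m+n-1} \tag{2.4}$$
over any field in which $[r]_q\neq0$ for $1\le r\le m+n-2$.

## 3. Action on boundary conditions

### 3.1 Pure defects

A non-zero map $T_k\to T_l$ has degree at least $|k-l|$. Between sums of the $T_k$ there are thus no maps of negative degree. Those of degree zero are matrices of scalars, and they factor through a free module only if they vanish.

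Call a defect $M$ *pure* if $M*T_1=M/YM$ is, up to free summands, a sum of $T_k$ with the above grading. We represent pure defects by modules without free summands. Then $M/YM$ has none either. Indeed, since $\operatorname{Ext}^1_R(M,R)=0$, the projection onto such a summand would lift to a split surjection $M\to R$.

A map between pure defects which vanishes modulo $Y$ is $Y$ times a map of lower degree. By induction, *there are no maps of negative degree between pure defects*, and a map of degree zero is determined by its reduction modulo $Y$. In particular, a non-zero map of degree zero is a non-zero field. Isomorphism and indecomposability of pure defects can therefore be tested in degree zero, even if the grading is afterwards forgotten.

Moreover, *pure defects form an abelian category* of finite length. To see this, let $f:M\to N$ have degree zero, reduction $\bar f$ and cokernel $C$. Suppose that $C$ has $Y$-torsion, and let $s$ be the least length of a cyclic torsion summand of the $\mathbb C[Y]$-module $C$. The assignment $v\mapsto f(v)/Y$ maps $\ker\bar f$ onto the elements of $C$ killed by $Y$. Division by $Y^{s-1}$ is a well-defined non-zero map from these to $C/YC=\operatorname{coker}\bar f$.

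The composite has degree $-2s$. This is impossible, because $\ker\bar f$ and $\operatorname{coker}\bar f$ are sums of $T_k$. So $C$ is free over $\mathbb C[Y]$. The kernel, image and cokernel of $f$ then reduce to those of $\bar f$, and are pure.

### 3.2 Arbitrary index sets

Let $d$ be prime and $n=|I|$. We claim that
$$P_I*T_k\cong\bigoplus_l\mathcal N_{nk}^{\,l}\,T_l. \tag{3.1}$$
Shifting both factors if necessary, we may assume $n+k\le d$.

A finite dimensional graded $\mathbb C[X]$-module is a sum of Jordan blocks centred at degree zero if and only if $X^s$ maps degree $-s$ bijectively to degree $s$, for every $s\geq0$. The multiplicities are then fixed by the graded dimension.

Now $P_I*T_k$ is defined and free over $\mathbb Z[\eta]$. Modulo $1-\eta$ the coefficient ring becomes $\mathbb F_d$ and $p_I$ becomes $(X-Y)^n$. The reduction is therefore $B^1_n*B^1_k*T_1$, which has the form (3.1) by (2.4). The determinants of the maps $X^s$ are non-zero modulo $1-\eta$, hence non-zero. This proves (3.1).

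Iterating (3.1) shows that every product $P_{I_1}*\dots*P_{I_N}$ is pure. By Section 3.1, no field between such products has negative charge. For instance, if $|I|+|J|\le d$, the map $P_{I+J}\to P_I*P_J$, $1\mapsto1$, has degree $|I+J|-|I|-|J|+1$. In this case the bound is the Cauchy-Davenport inequality.

If $d$ is composite, let $I$ be a subgroup of order $m$ with $1<m<d$. Then $p_I=X^m-Y^m$ and $P_I*P_I=\bigoplus_{i<m}Y^iP_I$. The summands lie in different degrees, so there are fields of negative charge. This completes the proof of (A).

## 4. Composition of general permutation type defects

In this section $d$ is prime, and $m=|I|$ and $n=|J|$ lie between $2$ and $(d-1)/2$. By Section 3.2, the module $P_I*P_J$ is pure, has no free summand and has rank $\min(m,n)$.

A representative of this rank is easily written down, as in [7]. For $m\le n$, let $\mathsf Y$ be the $m\times m$ matrix over $\mathbb C[X]$ by which $Y$ acts on $P_I$. Then the product is the factorisation
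$$X^d-Z^d=p_J(\mathsf Y,Z)\,p_{J^c}(\mathsf Y,Z).$$
The problem is to decide when it splits.

### 4.1 Reduction modulo $1-\eta$

Let $\mathcal O$ be the completion of $\mathbb Z[\eta]$ at $\varpi=1-\eta$. Spaces of homomorphisms are kernels of matrices over $\mathbb Z[\eta]$, so their dimensions can be computed over $\mathcal O$. For a form $p$ put
$$\mathcal A(p)=B_p*\bar B_p=\Lambda[X,Y,Z]/\big(p(X,Y),\,p(Z,Y)\big).$$
By (2.4), $\mathcal A(p_I)$ reduces modulo $\varpi$ to $\bigoplus_{j=0}^{m-1}B^1_{2j+1}$. As in (2.1), there are no maps of degree zero between different summands. The reduction $\bar g$ of any $g\in\operatorname{Hom}(\mathcal A(p_I),\mathcal A(p_J))$ is thus a list of scalars $g_j$ with $0\le j<\min(m,n)$.

The duality maps $\mathbf 1\to\mathcal A(p_I)\to\mathbf 1$ are non-zero modulo $\varpi$. Up to scalars, they reduce to the inclusion of and the projection onto the summand $j=0$. Their composite is therefore a unit, and
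$$\mathcal A(p_I)=P_I*\bar P_I=\mathbf 1\oplus A_I,$$
where $A_I$ has rank $m-1$. By (2.1) and (2.2) there are no maps between $\mathbf 1$ and $A_I$, and
$$\dim\operatorname{End}(P_{-J}*P_I)=1+\dim\operatorname{Hom}(A_I,A_J). \tag{4.1}$$
Everything will follow from the next statement.

**(∗)** *Suppose that $I$ and $J$ are not progressions with the same step, and that $\operatorname{Hom}(A_I,A_J)\neq0$. Then this space is one-dimensional and $J$ is a translate of $I$.*

### 4.2 Expansion around a progression

Write $\sigma_s(I)=\sum_{a\in I}a^s\in\mathbb F_d$. Translating $I$ does not change $A_I$, so we may assume $\sigma_1(I)=\sigma_1(J)=0$. Let $K$ be the algebraic closure of $\mathbb F_d$. For $\delta\in K$ consider the multisets
$$I^0=\{(m-1)\delta,(m-3)\delta,\dots,(1-m)\delta\},\qquad J^0=\{(n-1)\delta,\dots,(1-n)\delta\}.$$
Since $\sigma_2(I^0)=\delta^2m(m^2-1)/3$, we can choose $\delta$ such that $\sigma_2(I^0)=\sigma_2(I)$.

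By assumption $(I,J)\neq(I^0,J^0)$. By Newton's identities, a multiset of size $m<d$ is determined by its first $m$ power sums. Hence there is a least $D\ge2$ for which
$$t=\frac{\sigma_D(I)-\sigma_D(I^0)}{D},\qquad t'=\frac{\sigma_D(J)-\sigma_D(J^0)}{D}$$
do not both vanish, and
$$t\neq0\ \Rightarrow\ 3\le D\le m,\qquad t'\neq0\ \Rightarrow\ D\le n. \tag{4.2}$$

Let $\Lambda=K[\ell]/(\ell^{D+1})$. In characteristic $d$ the cyclotomic polynomial is $(x-1)^{d-1}$, and $D+1\le d-1$. So $\eta\mapsto e^{\ell}$ defines a homomorphism $\mathcal O\to\Lambda$. With $u=X-Y$, we have over $\Lambda$
$$\log\frac{p_I}{u^m}=\sum_{s=1}^D\frac{\ell^s\sigma_s(I)}{s!}\,(Y\partial_Y)^s\log u .$$
For $y=Y/u$ one has $Y\partial_Y\log u=-y$ and $Y\partial_Y\,y=y+y^2$. Induction gives $(Y\partial_Y)^D\log u=-(D-1)!\,\Phi(y)$, where
$$\Phi(y)=\sum_{s=1}^Dc_sy^s,\qquad c_D=1,\quad c_{D-1}=\frac D2 . \tag{4.3}$$
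Consequently
$$p_I=p_{I^0}-\ell^D\,t\,u^m\Phi(y),\qquad p_J=p_{J^0}-\ell^D\,t'\,u^n\Phi(y), \tag{4.4}$$
where $p_{I^0}$ and $p_{J^0}$ are the forms of $B^q_m$ and $B^q_n$ at $q=e^{\delta\ell}$.

The lower powers of $\ell$, which are contained in $p_{I^0}$ and $p_{J^0}$, can be discarded as follows. The module $\mathcal A(p)$ is free over $\Lambda[X]$ on the monomials $Y^aZ^b$ with $a,b<m$. In these bases $\operatorname{Hom}(\mathcal A(p),\mathcal A(p'))$ is the kernel of the matrix $\Theta(p,p'):h\mapsto Zh-hZ$, acting on $\Lambda[X]$-linear maps of degree zero.

Let $\Theta_0$ be this matrix for $B^q_m$ and $B^q_n$ over the local ring of $K[q]$ at $q=1$. By (2.4) its kernel has dimension $\min(m,n)$ both at $q=1$ and for generic $q$. So its cokernel is free, and remains free after substituting $q=e^{\delta\ell}$.

By (4.4), $\Theta(p_I,p_J)=\Theta_0+\ell^D\Theta_1$ with $\Theta_1$ defined over $K$. If $g$ is a homomorphism, then $\ell^D\Theta_1\bar g$ vanishes in the free module $\operatorname{coker}\Theta_0$. Hence $\Theta_1\bar g$ lies in the image of $\Theta_0$ modulo $\ell$. This says precisely that $\bar g$ extends over $K[\epsilon]/(\epsilon^2)$ to a homomorphism
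$$\mathcal A\big(u^m(1-\epsilon t\Phi)\big)\longrightarrow\mathcal A\big(u^n(1-\epsilon t'\Phi)\big). \tag{4.5}$$
In the Appendix we show that such an extension forces
$$g_j=0\ \text{ for all }j\ge1,\qquad\text{or}\qquad m=n\ \text{ and }\ g_1=\dots=g_{m-1}. \tag{4.6}$$

### 4.3 The fusion rule

We can now prove (∗). Since $A_J$ is free over $\mathcal O$, a homomorphism with vanishing reduction is divisible by $\varpi$. So (4.6) shows that $m=n$ and that $\operatorname{Hom}(A_I,A_J)$ has rank one, with a generator which reduces to the identity. Adding a multiple of the map $\mathcal A(p_I)\to\mathbf 1\to\mathcal A(p_J)$, we obtain a map $g:P_I*\bar P_I\to P_J*\bar P_J$ whose reduction is the identity.

Under (2.2), $g$ corresponds to an endomorphism of $\bar P_J*P_I$. Its reduction is the composite of duality maps $\bar B^1_m*B^1_m\to\mathbf 1\to\bar B^1_m*B^1_m$, which is a non-zero multiple of the projector onto $\mathbf 1$. As $\mathcal O$ is complete, this projector lifts to an idempotent.

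The image of the idempotent is free of rank one over $\mathcal O[X]$ and generated in degree zero, so it is some $P_{\{c\}}$. Then $\operatorname{Hom}(P_{J+c},P_I)\neq0$ by (2.2), and $I=J+c$ by (2.1). This proves (∗).

By (4.1) and (∗), $\operatorname{End}(P_I*P_J)=\mathbb C$ unless $I$ and $J$ are progressions with the same step or $J=c-I$. If $I$ is not a progression, (∗) also gives $\operatorname{End}(A_I)=\mathbb C$. Both summands of
$$P_I*P_{c-I}\cong P_{\{c\}}\oplus\big(A_I*P_{\{c\}}\big)$$
are then indecomposable. This proves (B).

As an example, take $d=7$. The defects $P_{\{0,1,2\}}$ and $P_{\{0,1,3\}}$ give the same result on every boundary condition. The square of the first is a sum of three rank-one defects, whereas the square of the second is indecomposable of rank three.

## 5. Galois conjugate defects

Now let $d$ be arbitrary. A *letter* is a non-invertible progression defect $P^a_{c,n}$, so that $2\le n\le d-2$. A product of letters is a *reduced word* if neighbouring letters have different steps. By (2.3), any product of progression defects is a sum of reduced words and elements of $\Gamma$.

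We will show that reduced words are semisimple and satisfy
$$\dim\operatorname{Hom}(Q_1*\dots*Q_N,\;Q'_1*\dots*Q'_{N'})=\delta_{NN'}\,\#\Big\{(\gamma_j)\in\Gamma^N:\ Q_j'\cong\gamma_j*Q_j,\ \prod_j\gamma_j=\mathbf 1\Big\}. \tag{5.1}$$

### 5.1 Semisimplicity

Applying (2.3) to $T_1$ shows that (3.1) holds for progressions at any $d$. So $\mathcal C_a$ acts on the abelian category of pure defects, and the action is exact by (2.2).

We use the following result of Coulembier, Stroiński and Zorman [16]. For an algebra $A$ in a finite tensor category, the quotient by the greatest nilpotent ideal is an exact algebra. Its modules are the subquotients of the objects $Q\otimes L$, with $Q$ projective and $L$ a semisimple $A$-module.

In a fusion category every object is projective, exact algebras have semisimple module categories, and every finite module category comes from an algebra [17, Chapter 7]. Hence *a fusion category acting on a finite abelian category preserves semisimple objects*.

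For a simple pure defect $L$, apply this to the category of subquotients of finite sums of the $Q*L$ with $Q\in\mathcal C_a$. This category is generated by a single object under sums and subquotients, so it is finite [18]. It follows inductively that all products of progression defects are semisimple. We denote by $\mathcal F$ the category of sums of their summands.

### 5.2 Action on deformed boundary conditions

Over $\mathbb C[X]$ one has $\operatorname{Ext}^1(T_k,T_l)=T_l/X^kT_l$, where the class of $X^i$ has degree $2i-k-l\le-2-|k-l|$. So there are classes of degree $-2$ only for $k=l$. They are multiples of the class $\theta_k$ of the deformation
$$\tilde T_k=\mathbb C[X,\epsilon]/(\epsilon^2,\;X^k-\epsilon X^{k-1}),\qquad \deg\epsilon=2.$$
This is a module over $\mathbb C[X]/(X^d)$, and over that ring free summands do not contribute to $\operatorname{Ext}^1$.

For $M\in\mathcal F$ write $M*T_k\cong\bigoplus_lT_l\otimes W_{lk}$. The class of $M*\tilde T_k$ is then $\sum_l\theta_l\otimes\Sigma_{lk}$ with $\Sigma_{lk}\in\operatorname{End}(W_{lk})$. By functoriality,
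$$\Sigma_{lk}(M*N)=\bigoplus_j\Sigma_{lj}(M)\otimes\Sigma_{jk}(N). \tag{5.2}$$

For $P_{\{c\}}$ the map $\Sigma_{kk}$ is a phase. Up to rescaling $Y$ by a phase, $P_{\{0,a\}}$ is $B^q_2$ with $q=e^{i\pi a/d}$. In this module $X^r=[r]_qXY^{r-1}-[r-1]_qY^r$. Imposing $Y^k=\epsilon Y^{k-1}$ gives
$$X^{k+1}=\epsilon\,\frac{[k+1]_q}{[k]_q}\,X^k .$$
So $\Sigma_{k+1,k}=[k+1]_q/[k]_q$. The trace of $X$ on the whole module is $[2]_q\,\epsilon$, which leaves $\Sigma_{k-1,k}=[k-1]_q/[k]_q$.

These defects generate $\mathcal C_a$. By (5.2), for every $M\in\mathcal C_a$ all eigenvalues of $\Sigma_{lk}$ therefore have modulus
$$e^{h_a(l)-h_a(k)},\qquad h_a(k)=\log|\sin(\pi ak/d)|. \tag{5.3}$$

For $M\in\mathcal F$ define matrices $\nu_{lk}=\dim W_{lk}$ and $\mu_{lk}=\log|\det\Sigma_{lk}|$. Then $\nu$ is multiplicative, and
$$\mu(M*N)=\mu(M)\nu(N)+\nu(M)\mu(N).$$
The graded dimension of $M*T_k$ in a variable $v$ is $[k]_v$ times that of $M*T_1$. Free modules drop out at $v=e^{i\pi\alpha/d}$ with $1\le\alpha\le d-1$. Thus the orthogonal basis $\psi_\alpha(k)=\sin(\pi\alpha k/d)$ diagonalises $\nu(M)$, with real eigenvalues $\chi_\alpha(M)$. Since $\psi_1$ is positive, $|\chi_\alpha|\le\chi_1$, and $\chi_1(M)>0$ for $M\neq0$.

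Fix $\alpha$. To each non-zero $M\in\mathcal F$ we associate the affine map of the real line
$$\phi_M(x)=\frac{\chi_\alpha(M)\,x+\psi_\alpha^T\mu(M)\psi_1}{\chi_1(M)} .$$
The above relations give $\phi_{M*N}=\phi_M\phi_N$. For $M\in\mathcal C_a$, equation (5.3) says that $\mu=h_a\nu-\nu h_a$, with $h_a$ regarded as a diagonal matrix. Hence
$$\phi_M(x)-x_a=\frac{\chi_\alpha(M)}{\chi_1(M)}\,(x-x_a),\qquad x_a=\psi_\alpha^Th_a\psi_1 . \tag{5.4}$$

Call $\alpha$ *admissible* if it is odd and different from $1$, $d/2$ and $d-1$. We need two facts.

*For admissible $\alpha$, every letter $Q$ acts as a strict contraction.* Indeed, $\bar Q*Q$ contains a progression of length three, on which $\chi_\alpha=4\cos^2(\pi\alpha/d)-1$ is strictly smaller than $\chi_1$. So $\chi_\alpha(Q)^2<\chi_1(Q)^2$.

*If $a\neq\pm b$, then $x_a\neq x_b$ for some admissible $\alpha$.* The vector $(h_a-h_b)\psi_1$ is symmetric under $k\mapsto d-k$, so it involves only odd $\alpha$. Suppose that it involves no admissible one.

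- If $d\not\equiv2\bmod4$, then $h_a-h_b$ is constant on the units of $\mathbb Z_d$. The function $h_a$ attains its minimum exactly at $k=\pm a^{-1}$, so $a=\pm b$.
- If $d\equiv2\bmod 4$, then $h_a-h_b$ is constant on even $k$. Among these the minimum of $h_a$ is at $k=\pm2a^{-1}$. So $a\equiv\pm b$ modulo $d/2$, and hence modulo $d$, as both are odd.

### 5.3 Absence of relations

We now show that
$$\operatorname{Hom}(\mathbf 1,Q_1*\dots*Q_N)=0\quad\text{for every non-empty reduced word.} \tag{5.5}$$
As in the study of composed subfactors [15], we consider a shortest counterexample and its rotations. Its length $N$ is at least two.

If the first and last letters of a counterexample had the same step, we could rotate them next to each other and apply (2.3). After absorbing invertible summands into a neighbouring letter, this would give a shorter counterexample. Therefore:

**(†)** *Equation (5.5) holds for all reduced words of length at most $N$ whose first and last letters have the same step.*

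In particular, all rotations of our counterexample are reduced. Read the indices modulo $N$, put $\phi_j=\phi_{Q_j}=\phi_{\bar Q_j}$, and let $z_j$ be the fixed point of $\phi_j$. Choose an admissible $\alpha$ with $z_1\neq z_2$.

We first claim that *every simple summand $L$ of a reduced word $M$ of length $k\le(N+1)/2$ has $\phi_L=\phi_M$.* Write $M=Q*M'$ with $Q$ of step $a$, so that $L\subset Q*L'$ for a simple $L'\subset M'$. By induction $\phi_{L'}=\phi_{M'}$.

For any letter $S$ of step $a$, applying (†) to $\bar M'*S*M'$ gives $\operatorname{Hom}(L',S*L')=0$. Hence $\dim\operatorname{End}(S*L')$ is at most the number of invertible summands of $\bar S*S$. This number is two if the progression $S$ has length $d/2$, and one otherwise. If $Q*L'$ is simple, the claim follows.

Otherwise $Q$ has length $d/2$ and $Q*L'$ has two simple summands. Since different steps exist, $d\geq 8$ in this case. Then $P_{\{0,a\}}*Q=Q_+\oplus Q_-$ with letters of lengths $d/2\pm1$, and both $Q_\pm*L'$ are simple. So $P_{\{0,a\}}*L$ is one of these two defects.

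As $\alpha$ is odd, (5.4) gives $\phi_{Q_+}=\phi_{Q_-}=\phi_{P_{\{0,a\}}}\phi_Q$. As $\alpha\neq d/2$, the map $\phi_{P_{\{0,a\}}}$ is injective. Cancelling it gives $\phi_L=\phi_Q\phi_{L'}$, which proves the claim.

Now put $k=\lceil N/2\rceil$ and cut the cyclic word into arcs of lengths $k$ and $N-k$. Each arc shares a simple summand with the dual of the other, so by the claim these two words have the same affine map. Set
$$\rho_j=\phi_{j+1}\cdots\phi_{j+k-1},\qquad \rho'_j=\phi_{j-1}\cdots\phi_{j-k+1}.$$

- For $N=2k$ we obtain $\rho_j\phi_{j+k}=\phi_j\rho'_j$ and $\phi_j\rho_j=\rho_j'\phi_{j+k}$. Hence $\phi_j^2\rho_j=\rho_j\phi_{j+k}^2$.
- For $N=2k-1$ we obtain $\rho_j=\phi_j\rho'_j$ and $\phi_j\rho_j=\rho'_j$. Hence $\phi_j^2\rho_j=\rho_j$.

In both cases $\rho_j(z_{j+k})$ is fixed by $\phi_j^2$, so it equals $z_j$. The strict contraction $\rho_j\phi_{j+k}=\phi_{j+1}\rho_{j+1}$ therefore maps $z_{j+k}$ to $z_j$ and $z_{j+k+1}$ to $z_{j+1}$. For the $j$ which maximises $|z_j-z_{j+1}|$ this is impossible, since the maximum is positive. This proves (5.5).

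To deduce (5.1), move $Q_1$ to the other side by (2.2). If $Q_1$ and $Q_1'$ have different steps, the result vanishes by (5.5). Otherwise, again by (5.5), only the invertible summands $\gamma_1$ of $\bar Q_1*Q'_1$ contribute. These are the $\gamma_1$ with $Q'_1\cong\gamma_1*Q_1$, and induction on the length completes the proof of (C).

A letter has a non-trivial stabiliser in $\Gamma$ only if its length is $d/2$, and the stabiliser is then generated by $P_{\{d/2\}}[1]$. A reduced word is thus indecomposable if it contains at most one such letter. With $r\geq1$ of them, its endomorphism algebra has dimension $2^{r-1}$.

For $d=5$, the case relevant to the Fermat quintic, every index set is a progression. The defects $\tau=P_{\{-1,0,1\}}$ and $\tau'=P_{\{-2,0,2\}}$ each obey the Fibonacci rule. The indecomposable defects generated by all rank-one defects are exactly the alternating words in $\tau$ and $\tau'$, multiplied by one of the ten elements of $\Gamma$. No two of them are isomorphic.

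## 6. Discussion

For prime $d$ we have decomposed the product of any two rank-one defects of the model with $W=X^d$. For every $d$ we have found the fusion rules of arbitrarily many progression defects. By Knörrer periodicity the same rules hold for $W=X^d+Z^2$, as in [1].

At prime $d$ the rational fusion rules govern the action of every $P_I$ on boundary conditions, but they govern composition only for progressions with a common step. Two different steps already generate infinitely many indecomposable defects, whose composition is not commutative.

These are statements about the B-twisted model. We have not identified the conformal defects to which the non-consecutive $P_I$ flow. Two algebraic problems also remain open. One is the decomposition of products of three or more general $P_I$ for prime $d\ge7$, where (A) gives the ranks but not the summands. The other is the composition of general $P_I$ for composite $d$, where products need not be pure.

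## A. The first order obstruction

Here we derive (4.6) from the existence of the extension (4.5). We work over $K$, with $2\le m,n\le(d-1)/2$ and with $(t,t')\neq(0,0)$ subject to (4.2). The normal form and the decomposition under the principal $\mathfrak{sl}_2$ used below go back to Kostant [13].

### A.1 Matrix description

Let $V$ be the irreducible $m$-dimensional representation of $\mathfrak{sl}_2=\langle E,H,F\rangle$, graded by $H$. Then
$$\operatorname{End}V=\bigoplus_{j=0}^{m-1}L_j,$$
where $L_j$ is irreducible of dimension $2j+1$, with extreme vectors $E^j$ and $F^j$. This holds in characteristic $d$ because $2j<d$ and the Casimir values $j(j+1)$ are distinct. The $L_j$ are orthogonal for the trace form, so $\operatorname{tr}(E^jF^j)\neq0$.

For $s\le\min(D,m)$ let $S_s$ be the multiple of $F^{s-1}$ with $\operatorname{tr}(E^{s-1}S_s)=c_s$. Then
$$\det\Big(u-E-\epsilon t\sum_sY^sS_s\Big)=u^m\big(1-\epsilon t\,\Phi(Y/u)\big).$$
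The module of this form is therefore $V[\epsilon,Y]$, generated by the lowest weight vector, with $X$ acting as $Y+E+\epsilon t\sum_sY^sS_s$. The source of (4.5) is $(\operatorname{End}V)[\epsilon,Y]$, where $X$ and $Z$ act by left and right multiplication with this matrix.

A basis of the constant matrices is also a basis over $K[\epsilon,X]$. Modulo $\epsilon$, the variable $Y$ acts on it as $X$ minus left multiplication by $E$. In this basis
$$X-Z=\operatorname{ad}E+\epsilon t\sum_sX^s\Omega_s,$$
with top coefficients
$$\Omega_D(A)=[S_D,A],\qquad\Omega_{D-1}(A)=[S_{D-1},A]-D\,E\,[S_D,A].$$
At $\epsilon=0$ the summand $B^1_{2j+1}$ is $L_j[X]$.

We use primes for the corresponding objects in the target of (4.5), identify the two copies of $L_j$, and put $g_j=0$ for $j\ge\min(m,n)$. Call a linear map $L_j\to L_{j'}$ *exact* if it has the form $[\operatorname{ad}E,h]$. The terms of order $\epsilon X^s$ in the condition that (4.5) commutes with $X-Z$ show that
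$$t\,g_{j'}\,\Omega_s^{j'j}-t'g_j\,\Omega_s'^{\,j'j}\quad\text{is exact for }j<m,\ j'<n, \tag{A.1}$$
where the superscripts denote the block from $L_j$ to $L_{j'}$.

### A.2 Non-exact blocks

Call $j,j'\ge1$ *linked* if
$$j+j'=D,\qquad j+j'=D-1,\qquad\text{or}\qquad|j-j'|=D-2 .$$
Assume $D\le m$ and $j,j'<m$. We show that $\Omega^{j'j}_D$ is not exact in the first and third case, and that $\Omega_{D-1}^{j'j}$ is not exact in the second.

The matrix $U_j=-\frac14(HE^{j-1}+E^{j-1}H)$ is proportional to $[F,E^j]$, so it lies in $L_j$. It satisfies $[E^r,U_j]=rE^{j+r-1}$. Since $\operatorname{ad}E$ is skew for the trace form, the functional
$$\lambda(\Omega)=\operatorname{tr}\big(E^{j'}\,\Omega(U_j)\big)-\operatorname{tr}\big(U_{j'}\,\Omega(E^j)\big)$$
vanishes whenever $\Omega^{j'j}$ is exact. Cyclicity of the trace gives
$$\lambda\big([S,\cdot]\big)=-(j+j')\operatorname{tr}(SE^{j+j'-1}),\qquad\lambda\big(E[S,\cdot]\big)=-(j+j'+1)\operatorname{tr}(SE^{j+j'}).$$
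With (4.3) we obtain
$$\lambda(\Omega_D)=-D\quad\text{for }j+j'=D,$$
$$\lambda(\Omega_{D-1})=-(D-1)\frac D2+D^2=\frac{D(D+1)}2\quad\text{for }j+j'=D-1.$$
Both values are non-zero because $D+1<d$.

For the third case put $i=D-1$. We have $[E,F^j]=\frac j2(HF^{j-1}+F^{j-1}H)\in L_j$, and
$$\big[F^i,[E,F^j]\big]=2ij\,F^{i+j-1}.$$
So the block $\beta=\Omega_D^{j'j}$ is non-zero for $j'=j+i-1$. By skewness it is also non-zero for $j=j'+i-1$.

In the $\mathfrak{sl}_2$-module of linear maps $L_j\to L_{j'}$, the block $\beta$ is a lowest weight vector of weight $-2i$. The Casimir operator $C$ acts on it by $i(i+1)$. The space of weight $-2i-2$ is annihilated by $\prod_{s=i+1}^{j+j'}\big(C-s(s+1)\big)$, as one sees by reduction from characteristic zero. If $\beta$ were exact, it would be the image under $E$ of a vector in that space, and so
$$\prod_{s=i+1}^{j+j'}(i-s)(i+s+1)=0\quad\text{in }K.$$
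But $i+j+j'+1=2\max(j,j')+2\le2m<d$, so no factor vanishes. Hence $\beta$ is not exact.

### A.3 Solution of the constraints

The same statements hold for the primed blocks. By (A.1) and (4.2), linked labels $j<m$ and $j'<n$ therefore satisfy
$$t\,g_{j'}=0\iff t'g_j=0,\qquad\text{and}\qquad t\,g_{j'}=t'g_j\ \text{ if }m=n. \tag{A.2}$$

Every $j$ with $1\le j<D$ is linked to $D-j$, and every $j\ge D$ is linked to $j-D+2\le j$. If one of $t,t'$ vanishes, (A.2) thus gives $g_j=0$ for all $j\ge1$.

Otherwise $3\le D\le\min(m,n)$. The chain of links $D-1,\,1,\,D-2,\,2,\dots$ connects all labels below $D$, and each larger label is linked to a smaller one. By (A.2), the $g_j$ with $1\le j<\min(m,n)$ are either all zero or all non-zero. Suppose that they are non-zero.

If $m>n$, apply (A.2) to $j=n$ and $j'=n-D+2$. Since $g_n=0$, this gives $g_{j'}=0$, a contradiction. The case $n>m$ is excluded in the same way, so $m=n$.

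The label $\lfloor D/2\rfloor$ is linked to itself, which forces $t=t'$. Then (A.2) gives $g_j=g_{j'}$ along every link, and hence $g_1=\dots=g_{m-1}$. This proves (4.6).
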